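\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\allowdisplaybreaks

\title[Shock formation in Lovelock gravity]{The Lovelock equations of gravity form shocks from smooth data and are ill-posed in $H^{\frac52}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

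\begin{document}

\begin{abstract}
We prove that smooth initial data develop shocks in every Lovelock extension of the vacuum Einstein equations, as expected by Reall--Tanahashi--Way. The metric stays bounded in $C^1$, while its curvature blows up. The data are plane symmetric, they can be taken arbitrarily close to flat data in $H^{\frac52}\times H^{\frac32}$, and the shock forms arbitrarily soon. For Einstein--Gauss--Bonnet gravity with positive coupling in dimension $D\geq9$, we also construct shocks before which the full equations are hyperbolic at every point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}
Lovelock's theories \cite{lovelock} are the generally covariant theories of a metric with second order field equations. In four dimensions they reduce to general relativity. In dimension $D\geq5$ they contain higher powers of the curvature, the first of which appears in the low energy limit of string theory. The vacuum equations, with no cosmological constant, are
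\begin{equation}\label{L}
E^\mu_\nu:=\sum_{1\leq k\leq\frac{D-1}2}\frac{c_k}{4^kk!}\,
\delta^{\mu\mu_1\dots\mu_{2k}}_{\nu\nu_1\dots\nu_{2k}}\,
R_{\mu_1\mu_2}{}^{\nu_1\nu_2}\cdots R_{\mu_{2k-1}\mu_{2k}}{}^{\nu_{2k-1}\nu_{2k}}=0,\qquad c_1=1.
\end{equation}
Here $\delta$ is the determinant of Kronecker symbols and the $c_k$ are real constants. The tensor $E$ is symmetric and divergence free for every metric. The term $k=1$ is minus the Einstein tensor. If the only other nonzero constant is $c_2=\alpha$, then \eqref{L} is the Einstein--Gauss--Bonnet (EGB) system.

Gravitational waves governed by \eqref{L} travel at speeds that depend on the curvature. One may therefore ask whether a smooth wave can steepen into a shock, as sound does in a gas. By a shock we mean a focusing of characteristics at which the curvature blows up, although the metric stays nondegenerate and its first derivatives stay bounded. In this paper, we show that this happens for every system \eqref{L} other than Einstein's.

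We work with metrics of the form
\begin{equation}\label{metric}
g=e^{2\varphi}(-dt^2+dx^2)+e^{2a}g_\Sigma+e^{2b}dy^2,
\end{equation}
where $\varphi,a,b$ depend on $(t,x)$ only. The variables $x,y$ are periodic, and $(\Sigma,g_\Sigma)$ is a closed manifold of dimension $m=D-3$ and constant curvature $\kappa$. We call such metrics \emph{symmetric}, and \emph{plane symmetric} if $\Sigma$ is a flat torus. The initial data are the metric $\mathsf g$ and the second fundamental form $\mathsf k$ induced on $\cM=S^1\times\Sigma\times S^1$ at $t=0$.

\subsection{Background and history}
We begin with the Cauchy problem for \eqref{L}. Choquet-Bruhat \cite{cb} studied its constraints and characteristics. Reall--Tanahashi--Way \cite{rtw1} showed that hyperbolicity holds on some backgrounds with large curvature and fails on others. Papallo--Reall \cite{pr} found that the equations need not be strongly hyperbolic in harmonic gauge. Kov\'acs--Reall \cite{kr} then proved local well-posedness in a modified harmonic gauge, provided that the curvature is small compared with the coupling scale.

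The question of shocks was raised by Reall--Tanahashi--Way in \cite{rtw2}. They derived Riccati equations for a jump in the curvature and for the amplitude of a formal high frequency wave. They expected that shocks also form in exact solutions with a large class of smooth data, and they asked for examples \cite[Section 4.1]{rtw2}. To our knowledge, this problem has remained open. Tanahashi--Ohashi \cite{to} extended the analysis of discontinuities to scalar-tensor theories. Numerical work on those theories \cite{bll,rp} points to a competing kind of breakdown, namely the loss of hyperbolicity. Homogeneous solutions whose curvature blows up at finite volume were found by Kitaura--Wheeler \cite{kw}. Their singularity occupies a whole time slice.

For hyperbolic systems in one dimension, John \cite{john} proved shock formation by decomposing the solution into characteristic waves. Christodoulou \cite{chr} described fluid shocks in three dimensions through the vanishing of the inverse density of characteristics. Lindblad \cite{lind} used plane waves with a logarithmic profile to disprove low-regularity local existence for quasilinear wave equations. See also Ettinger--Lindblad \cite{el} for the Einstein equations in wave coordinates. An--Chen--Yin \cite{acy} combined these ideas for the Euler and MHD systems. They reduce the equations by plane symmetry and put a logarithmically large pulse into one characteristic family. They then follow the inverse density inside a thin strip, and obtain ill-posedness from an instantaneous shock. We carry their scheme over to \eqref{L}.

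\subsection{Main results}
We write $|\mathrm{Rm}|^2=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ for the Kretschmann scalar.

\begin{thm}\label{main}
Let $D\geq5$, and suppose that $c_k\neq0$ for some $k$ with $2\leq k\leq\frac{D-1}2$. Let $\Sigma$ be a flat torus. There are a smooth symmetric solution $\bar g$ of \eqref{L} on $[0,t_0]\times\cM$, a constant $\cN>0$, and for each small $\eta>0$ a smooth symmetric solution $g_\eta$ on $[0,T_\eta^*)\times\cM$, such that
\begin{equation}\label{conv}
\|\mathsf g_\eta-\bar{\mathsf g}\|_{H^{\frac52}(\cM)}+\|\mathsf k_\eta-\bar{\mathsf k}\|_{H^{\frac32}(\cM)}\to0\quad\text{as}\quad\eta\to0,
\end{equation}
and the following statements hold.
\begin{itemize}
\item[\textup{i)}] {\bf (Instantaneous shock formation)} As $\eta\to0$,
\[
T_\eta^*=\frac{1+o(1)}{\cN|\ln\eta|^{1/3}},\qquad\|g_\eta-\bar g\|_{C^1([0,T_\eta^*)\times\cM)}\to0.
\]
The curvature is bounded outside two characteristic strips of width $O(\eta)$. Each strip contains a timelike characteristic along which, as $t\to T_\eta^*$, the inverse density of characteristics tends to $0$ and $|\mathrm{Rm}|^2$ tends to $+\infty$.
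\item[\textup{ii)}] {\bf (Blow-up of the $L^2$ norm of the curvature)} We have
\[
\lim_{t\to T_\eta^*}\int_{\{t\}\times\cM}|\mathrm{Rm}|^2\,d\mathrm{vol}=+\infty.
\]
\end{itemize}
The solution $\bar g$ can be chosen with arbitrarily small curvature, and with data arbitrarily close in $H^{\frac52}\times H^{\frac32}$ to those of a static flat torus.
\end{thm}

The reduced equations for symmetric metrics are hyperbolic along these solutions. For nonsymmetric perturbations, however, hyperbolicity can fail inside the pulse before the shock forms (see Remark \ref{loss}). Our second result shows that this is not a necessary feature of shocks.

\begin{definition}\label{hypdef}
Fix a point of a solution. A complex covector $\xi\neq0$ is \emph{characteristic} if the principal symbol of the linearization of \eqref{L} at $\xi$ annihilates a symmetric tensor that is not of the gauge form $\xi\otimes\chi+\chi\otimes\xi$. The equations are \emph{hyperbolic} with respect to a real covector $\nu$ if $\xi+\tau\nu$ is noncharacteristic for all real $\xi$ and all $\tau\in\mathbb C\setminus\R$.
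\end{definition}

\begin{thm}\label{egb}
Consider the EGB system with $\alpha>0$ and $D\geq9$. For a suitable $\Sigma$, there are solutions $\bar g$ and $g_\eta$ satisfying \eqref{conv}, \textup{i)} and \textup{ii)}, with $\bar g$ independent of $x$, such that the full system \eqref{L} is hyperbolic with respect to $dt$ at every point of $([0,T_\eta^*)\times\cM,g_\eta)$.
\end{thm}

\begin{remark}
Symmetric solutions are determined by their data (Proposition \ref{equiv}). Thus their lifespan has no positive lower bound on any $H^{\frac52}\times H^{\frac32}$ neighborhood of the flat data. This is the sense in which we speak of ill-posedness. Since a scalar invariant blows up, the singularity does not come from the gauge. In contrast, for the Einstein equations in four dimensions the lifespan is controlled at the level of $L^2$ curvature, by Klainerman--Rodnianski--Szeftel \cite{krs}.
\end{remark}

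\begin{remark}
The proof of blow-up uses only the bounds \eqref{hyp} on the data. Shock formation therefore persists under small smooth symmetric perturbations that satisfy the constraints. We do not treat nonsymmetric or asymptotically flat data, and we do not decide whether Theorem \ref{egb} holds for $5\leq D\leq8$. Hyperbolicity is meant in the pointwise sense of Definition \ref{hypdef}. Near any shock the curvature is too large for the existence theory of \cite{kr}.
\end{remark}

\begin{remark}
Two steps have no counterpart in \cite{acy}. First, \eqref{L} is fully nonlinear and has constraints. We reduce it to a Monge--Amp\`ere equation, and then to a forced Chaplygin gas whose density measures the curvature. For constant coefficients, the link between these two equations is known \cite{mn}, and so is the concentration of mass in the Chaplygin gas \cite{brenier,ns}. Second, Theorem \ref{egb} requires control of all polarizations and all directions of propagation while the curvature tends to infinity.
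\end{remark}

\subsection{Organization of the paper}
In Section \ref{pre}, we rewrite \eqref{L} for symmetric metrics as a diagonal first order system. In Section \ref{data}, we solve the constraints and insert the pulse. In Section \ref{shock}, we derive uniform estimates and determine the shock time. The proof of Theorem \ref{main} is completed in Section \ref{ill}. In Section \ref{gb}, we analyze the full symbol and prove Theorem \ref{egb}. The propagation of the constraints is checked in Appendix \ref{app}.

\section{Preliminaries}\label{pre}
\subsection{The reduced equations}
Let $\gamma=e^{2\varphi}(-dt^2+dx^2)$ be the metric of the base, with connection $\nabla$ and Gauss curvature $K$. We identify symmetric tensors on the base with endomorphisms by means of $\gamma$, and set $\hat A=(\tr A)\gamma-A$. Then $\hat AA=(\det A)\gamma$. Define
\begin{gather*}
p=da,\qquad q=db,\qquad A=-\nabla p-p\otimes p,\qquad B=-\nabla q-q\otimes q,\\
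X=\kappa e^{-2a}-\langle p,p\rangle,\qquad Y=-\langle p,q\rangle .
\end{gather*}
Differentiation and the Ricci identity give
\begin{gather}
dX=2(A-X)p,\qquad dY=(A-Y)q+(B-Y)p,\label{dXY}\\
\dv\hat A=(K-\hat A)p,\qquad\dv\hat B=(K-\hat B)q.\label{codazzi}
\end{gather}

Let $\mathsf F$ be an orthonormal frame of the fiber. It consists of $m$ vectors $s,s',\dots$ tangent to $\Sigma$ and one vector along the circle, which we also call $y$. By the formulas for warped products, the curvature operator equals $K$ on the base plane, $X$ on $s\wedge s'$, and $Y$ on $s\wedge y$. For a base vector $e$, it maps $e\wedge s$ to $Ae\wedge s$ and $e\wedge y$ to $Be\wedge y$. We put $A_s=A$ and $A_y=B$.

For a set $I$ of frame vectors, let $h_k(I)$ be the sum, over all collections of $k$ disjoint pairs in $I$, of the product of the sectional curvatures of these pairs. In particular $h_0=1$. With $c_k=0$ for $k$ outside the range in \eqref{L}, set
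\[
\cH_j(i_1,\dots,i_l)=\sum_{k\geq0}c_{k+j}\,h_k(\mathsf F\setminus\{i_1,\dots,i_l\}),
\]
and let $P=m\cH_1(s)$, $Q=\cH_1(y)$, $Z=\cH_0(\emptyset)$. These are polynomials in $(X,Y)$. We expand \eqref{L} and sort the terms according to the curvature factors that carry a base index. The only components that can be nonzero are the base block and the diagonal fiber entries:
\begin{align}
E_{\rm base}&=P\hat A+Q\hat B+Z\gamma,\label{Ebase}\\
E^i_i&=\cH_0(i)+\cH_1(i)K+\sum_{j\neq i}\cH_1(i,j)\tr A_j+\sum_{\{j,l\}\not\ni i}\cH_2(i,j,l)\tr(\hat A_jA_l).\label{Efib}
\end{align}
The last sum runs over unordered pairs of distinct elements of $\mathsf F$.

Suppose that $Q\neq0$. The equations $E_{\rm base}=0$ and $E^y_y=0$ then determine $B$ and $K$:
\begin{equation}\label{BK}
\begin{split}
QB&=-PA-Z\gamma,\\
QK&=-\cH_0(y)-m\cH_1(y,s)\tr A-m(m-1)\cH_2(y,s,s')\det A.
\end{split}
\end{equation}
The remaining equation $E^s_s=0$ becomes the Monge--Amp\`ere equation
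\begin{equation}\label{MA}
\cA\det A+\cB\tr A+\cC=0.
\end{equation}
Its coefficients are rational functions of $(X,Y)$, smooth where $Q\neq0$, and
\begin{equation}\label{calA}
\cA=(m-1)\Big[(m-2)\cH_2(s,s',s'')-\frac{3P}Q\cH_2(y,s,s')\Big].
\end{equation}
The first term in the bracket is absent if $m=2$. We call $(X,Y)$ \emph{admissible} if $Q\neq0$, $\cA\neq0$ and $\Delta:=\cB^2-\cA\cC>0$.

\begin{lem}\label{adm}
Under the assumption of Theorem \ref{main}, the point $(X,X)$ is admissible for all small $X\neq0$.
\end{lem}
\begin{proof}
At $X=Y=0$ we have $P=m$, $Q=1$, $Z=0$, $\cB=-(m+1)$ and $\cC=0$. Hence $Q\neq0$ and $\Delta>0$ nearby. On the line $X=Y$ we have $P=mQ$, and \eqref{calA} gives
\[
\cA=-2(m^2-1)\sum_{0\leq2k\leq m-2}c_{k+2}\frac{(m-2)!}{(m-2-2k)!\,k!\,2^k}X^k.
\]
Every $c_j$ with $2\leq j\leq\frac{D-1}2$ appears here, so this polynomial is not zero.
\end{proof}

\subsection{Decomposition of waves}
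From now on $(X,Y)$ is admissible. Set $\beta=\cB/\cA$ and $\sigma=\pm\sqrt\Delta/\cA$. Then \eqref{MA} reads $\det(A+\beta\gamma)=\sigma^2$. Components of $p,q$ and of tensors refer to the frame $e_0=e^{-\varphi}\partial_t$, $e_1=e^{-\varphi}\partial_x$. We assume $A_{11}+\beta\neq0$, and give $\sigma$ the sign of this number. The solutions of \eqref{MA} are then parametrized by two numbers $\lambda_1>\lambda_2$:
\begin{equation}\label{param}
\begin{gathered}
A_{11}=\sigma w-\beta,\qquad A_{01}=-\sigma wv,\qquad A_{00}=\sigma w\lambda_1\lambda_2+\beta,\\
w=\frac2{\lambda_1-\lambda_2},\qquad v=\frac{\lambda_1+\lambda_2}2 .
\end{gathered}
\end{equation}
Equivalently, $\hat A+\beta\gamma=-\sigma S$, where
\[
S^{00}=w,\qquad S^{01}=wv,\qquad S^{11}=w\lambda_1\lambda_2=wv^2-w^{-1}.
\]
The principal symbol of \eqref{MA} is a multiple of $S(\xi,\xi)=w(\xi_0+\lambda_1\xi_1)(\xi_0+\lambda_2\xi_1)$. So $\lambda_1,\lambda_2$ are the speeds of the two gravitational waves. Let $L_i=\partial_t+\lambda_i\partial_x$.

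We have $\nabla e_0=\omega\otimes e_1$ and $\nabla e_1=\omega\otimes e_0$, where $\omega=\omega_0dt+\omega_1dx$ with $\omega_0=\partial_x\varphi$ and $\omega_1=\partial_t\varphi$. Also $d\omega=e^{2\varphi}K\,dt\wedge dx$. Our unknown is
\[
\Phi=(U,\omega,\lambda_1,\lambda_2),\qquad U=(\varphi,a,b,p_0,p_1,q_0,q_1).
\]
We regard $A,B,K$ as functions of $\Phi$ through \eqref{param} and \eqref{BK}. By definition,
\begin{equation}\label{pfaff}
\begin{gathered}
d\varphi=\omega_1dt+\omega_0dx,\qquad da=p,\qquad db=q,\\
dp_c=p_{1-c}\,\omega-A(\cdot,e_c)-p_c\,p,\qquad dq_c=q_{1-c}\,\omega-B(\cdot,e_c)-q_c\,q
\end{gathered}
\end{equation}
for $c=0,1$. We abbreviate \eqref{pfaff} as $dU=F_0(\Phi)dt+F_1(\Phi)dx$.

The first identity in \eqref{codazzi} is equivalent to
\[
\dv S=\Gamma:=-\sigma^{-1}\big[(K-\hat A)p+d\beta+S\,d\sigma\big],
\]
where $d\beta$ and $d\sigma$ are expressed by \eqref{dXY}. The key observation is that \emph{$K$ and $\Gamma$ are affine in $S$}, with coefficients depending smoothly on $(X,Y,p,q)$. For $K$, this follows by using \eqref{MA} to remove $\det A$ from \eqref{BK}. For the term $S\,d\sigma$, it follows from $SA=-\sigma\gamma-\beta S$. Hence $K/w$ and $\Gamma/w$ are polynomials in $\lambda_1,\lambda_2$. In components, $\dv S=\Gamma$ is the forced Chaplygin system
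\begin{equation}\label{chap}
\partial_tw+\partial_x(wv)=wG^0,\qquad\partial_t(wv)+\partial_x(wv^2-w^{-1})=wG^1,
\end{equation}
with
\begin{align*}
G^0&=e^\varphi\Gamma^0/w-\omega_1(1+\lambda_1\lambda_2)-\omega_0(\lambda_1+\lambda_2),\\
G^1&=e^\varphi\Gamma^1/w-\omega_1(\lambda_1+\lambda_2)-\omega_0(1+\lambda_1\lambda_2).
\end{align*}
The Riemann invariants of \eqref{chap} are $v\pm w^{-1}$, that is, $\lambda_1$ and $\lambda_2$. We arrive at the diagonal system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&L_2\lambda_1=f_1,\qquad L_1\lambda_2=f_2,\\
&L_1U=F_0+\lambda_1F_1,\\
&(\partial_t\mp\partial_x)(\omega_1\pm\omega_0)=e^{2\varphi}K,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{fi}
f_i=G^1-\lambda_iG^0=\tilde f_i-(1-\lambda_i^2)\,\omega(L_{3-i}),\qquad\tilde f_i=e^\varphi w^{-1}(\Gamma^1-\lambda_i\Gamma^0).
\end{equation}
Note that $\tilde f_i$ does not depend on $\omega$. The system comes with the constraint
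\begin{equation}\label{con}
\partial_xU=F_1(\Phi).
\end{equation}

\begin{prop}\label{equiv}
A symmetric solution of \eqref{L} with $(X,Y)$ admissible and $A_{11}+\beta\neq0$ satisfies \eqref{sys} and \eqref{con}. Conversely, if a smooth solution of \eqref{sys} satisfies \eqref{con} at $t=0$, then \eqref{pfaff} holds throughout the domain of dependence, and \eqref{metric} solves \eqref{L} there.
\end{prop}

The converse is proved in Appendix \ref{app}. Since \eqref{sys} is diagonal, the classical theory \cite[Chapter 2]{majda} applies. Smooth data give a unique local smooth solution, which depends continuously on the data and has finite speed of propagation. It can be continued as long as $\partial_x\Phi$ is bounded and $\Phi$ stays in a compact subset of the region where $(X,Y)$ is admissible and $\lambda_1>\lambda_2$.

\subsection{Boundedness of the coefficients}
At the shock we will have $\lambda_1-\lambda_2\to0$, so $A$ is unbounded. Its contractions with $L_1$ and $L_2$ are nevertheless bounded. Indeed, \eqref{param} gives
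\[
e^{-\varphi}A(L_i,e_0)=\beta\mp\sigma\lambda_i,\qquad e^{-\varphi}A(L_i,e_1)=\pm\sigma-\beta\lambda_i,
\]
with the upper signs for $i=1$. We conclude that
\begin{equation}\label{reg}
F_0+\lambda_iF_1,\quad G^c,\quad f_i,\quad\tilde f_i,\quad K/w\qquad\text{extend smoothly across }\lambda_1=\lambda_2 .
\end{equation}
The next lemma shows that the growth of $w$ is geometric.

\begin{lem}\label{curv}
Suppose that $-1<\lambda_2<\lambda_1<1$. Then $w>1$, and $A,B$ are diagonal in some orthonormal frame. The eigenvalue of $A$ on the spacelike vector is $\sigma\mathsf e-\beta$, where $\mathsf e\geq\frac12w(1-\lambda_1\lambda_2)$. Moreover $|\mathrm{Rm}|^2\geq4m(\sigma\mathsf e-\beta)^2$.
\end{lem}
\begin{proof}
The endomorphism $-S$ has determinant $1$ and trace
\[
w(1-\lambda_1\lambda_2)=2+w(1-\lambda_1)(1+\lambda_2)>2.
\]
Its eigenvalues are therefore $\mathsf e>1$ and $\mathsf e^{-1}$, and it has an orthonormal eigenframe. Since $S$ is positive on null covectors, $\mathsf e$ belongs to the timelike vector. The operation $A\mapsto\hat A$ exchanges the eigenvalues, which gives the claim for $A$. By \eqref{BK}, $B$ is diagonal in the same frame. So the curvature operator is diagonal, and $|\mathrm{Rm}|^2$ is four times the sum of the squares of its eigenvalues.
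\end{proof}

\subsection{Characteristic strips}
Let $t\mapsto x_1(z,t)$ be the integral curve of $L_1$ with $x_1(z,0)=z$. The inverse density of these characteristics is $\rho=\partial_zx_1$. Since $w\lambda_1=wv+1$, the first equation in \eqref{chap} can be written as $\partial_tw+\partial_x(w\lambda_1)=wG^0$. Thus, along the characteristic with label $z$,
\begin{equation}\label{mass}
w\rho=w(0,z)\exp\Big(\int_0^tG^0\,dt'\Big).
\end{equation}
We denote by $\cR$ the strip formed by the characteristics with $|z|\leq\eta$.

\section{Constructions of initial data}\label{data}
We take $\varphi=\omega_0=0$ at $t=0$. Then
\[
\mathsf g=dx^2+e^{2a}g_\Sigma+e^{2b}dy^2,\qquad\mathsf k=\omega_1dx^2+p_0e^{2a}g_\Sigma+q_0e^{2b}dy^2.
\]
With a prime for $\partial_x$, the constraint \eqref{con} consists of $a'=p_1$, $b'=q_1$, the relations
\begin{equation}\label{wv}
\sigma w-\beta=\omega_1p_0-p_1'-p_1^2,\qquad-\sigma wv=\omega_1p_1-p_0'-p_0p_1,
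\end{equation}
and the Hamiltonian and momentum constraints
\begin{align}
(Pp_0+Qq_0)\omega_1&=P(p_1'+p_1^2)+Q(q_1'+q_1^2)-Z,\label{ham}\\
(Pp_1+Qq_1)\omega_1&=P(p_0'+p_0p_1)+Q(q_0'+q_0q_1).\label{mom}
\end{align}
By a \emph{homogeneous state} we mean a constant solution $\mathring\Phi$ of these equations with $a=b=p_1=q_1=v=0$, with $(X,Y)$ admissible, $w>0$ and $Pp_0+Qq_0\neq0$.

\begin{lem}\label{glue}
Fix a homogeneous state. Let $w>0$ and $v$ be smooth functions, equal to $\mathring w$ and $0$ outside $(-1,1)$, with $\mu=\|w-\mathring w\|_{L^1}+\|wv\|_{L^1}$ small. Then there are smooth data on $\R/12\mathbb Z$ that satisfy \eqref{con}, are invariant under reflection about $x=-2$, and have the following properties. On $[-2,1]$ they have the given $w$ and $v$, with $\omega=\mathring\omega$, $U(-2)=\mathring U$ and $U-\mathring U=O(\mu)$. On $[1,4]$ they are a smooth function of $x$ and $U(1)$, which equals $\mathring\Phi$ if $U(1)=\mathring U$.
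\end{lem}
\begin{proof}
Solve \eqref{con} on $[-2,4]$ as an ODE for $U$, with $\omega=\mathring\omega$ and $U(-2)=\mathring U$. Since $F_1$ is affine in $(w,wv)$, Gr\"onwall's inequality gives $U-\mathring U=O(\mu)$.

Next, multiply $p_1$, $q_1$ and $p_0-\mathring p_0$ by a fixed cut-off function equal to $1$ for $x\leq2$ and to $0$ for $x\geq3$. We recompute the other unknowns, starting from $x=1$. The functions $a,b$ are found by integration. Equation \eqref{ham} gives $\omega_1$ as a function of $x$ and $q_0$, and \eqref{mom} is then an ODE for $q_0$. Finally, \eqref{wv} defines $w$ and $v$. These steps depend smoothly on $U(1)$ near $\mathring U$, and they change nothing for $x\leq2$.

The new data are constant on $[-2,-1]$ and on $[3,4]$, with $p_1=q_1=v=0$ there. We extend them by reflection about $x=-2$ and $x=4$, taking $p_1,q_1,v$ to be odd and the other quantities to be even.
\end{proof}

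We call data $\bar\Phi$ given by Lemma \ref{glue} a \emph{compressive background} if, at $x=0$, we have $-1<\bar\lambda_2<\bar\lambda_1<1$ and
\begin{equation}\label{N}
2\cN:=f_2(\bar U,\bar\omega,\bar\lambda_1,\bar\lambda_1)-f_1(\bar U,\bar\omega,\bar\lambda_1,\bar\lambda_2)-(\bar\lambda_1-\bar\lambda_2)\bar\lambda_1'>0.
\end{equation}
The first term is defined thanks to \eqref{reg}. The number $\cN$ plays the role of the Riccati coefficient in \cite{rtw2}.

\begin{lem}\label{bg}
Under the assumptions of Theorem \ref{main}, there are compressive backgrounds with arbitrarily small curvature that are arbitrarily close to $(dx^2+g_\Sigma+dy^2,0)$ in $H^{\frac52}\times H^{\frac32}$.
\end{lem}
\begin{proof}
Take $p_0=q_0=\epsilon$ with $\epsilon>0$ small, so that $X=Y=\epsilon^2$. This point is admissible by Lemma \ref{adm}, and $Pp_0+Qq_0=(m+1)Q\epsilon\neq0$. Equation \eqref{ham} gives $\omega_1=O(\epsilon)$. Put $\delta=\epsilon^2|\cA|$, and give $\sigma$ the sign of $\beta$. Since $\cC=O(\epsilon^2)$ and $\cB=-(m+1)+O(\epsilon^2)$, we have
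\[
\sigma=\beta(1+O(\delta)),\qquad\sigma\delta=O(\epsilon^2),\qquad\mathring w=\sigma^{-1}(\beta+\omega_1\epsilon)=1+O(\delta).
\]
This defines a homogeneous state. We apply Lemma \ref{glue} with
\[
\bar\lambda_1=-\bar\lambda_2=\mathring w^{-1}-\delta\,\chi_0(x/h).
\]
Here $\chi_0\in C_c^\infty(-1,1)$ is independent of $\epsilon$, $\chi_0'(0)>0$, and $\chi_0(0)$ is so large that $\bar\lambda_1(0)<1$.

Fix $\epsilon$ and let $h\to0$. Then $\mu\to0$ and $\bar U\to\mathring U$ in $H^1$. The first two terms in \eqref{N} stay bounded and the last one tends to $+\infty$. So the background is compressive for small $h$. By \eqref{param} and \eqref{BK}, its curvature is $O(\epsilon^2)$. As the $\dot H^{\frac12}(\R)$ norm is invariant under dilations, $\mathring\sigma(\bar w-\mathring w)$ is $O(\epsilon^2)$ in $H^{\frac12}$, uniformly in $h$. Multiplication is continuous from $H^1\times H^{\frac12}$ to $H^{\frac12}$, so \eqref{con} gives $\|\bar U-\mathring U\|_{H^{3/2}}=O(\epsilon^2)$ for small $h$. Since $a'=p_1$ and $b'=q_1$, the data are within $O(\epsilon)$ of the flat data.
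\end{proof}

We now fix a compressive background and insert the pulse. It is a smooth dyadic version of the logarithmic profiles in \cite{lind,acy}. Take $\chi\in C_c^\infty(-1,1)$ with $0\leq\chi\leq1$ and $\chi(0)=1$. Let $j_\eta=\lceil|\ln\eta|\rceil$ and
\[
\phi_\eta(x)=j_\eta^{-2/3}\sum_{j=1}^{j_\eta}\chi(2^jx/\eta),\qquad W_\eta:=\max\phi_\eta=\phi_\eta(0)=j_\eta^{1/3}.
\]
Then $\phi_\eta$ is supported in $[-\eta,\eta]$ and $\|\phi_\eta\|_{L^1}\leq2\eta$. We define the data $\Phi_\eta$ by applying Lemma \ref{glue} with
\begin{equation}\label{pulse}
w=\bar w+\phi_\eta,\qquad\lambda_1=\bar\lambda_1 .
\end{equation}
Of the two Riemann invariants, only $\lambda_2$ is changed. The pulse therefore travels along $L_1$.

\begin{lem}\label{datalem}
The data $\Phi_\eta$ satisfy \eqref{conv}. Away from $x=0$ and its mirror image, they converge to $\bar\Phi$ in every $C^k$. On $[-1,1]$ we have
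\begin{equation}\label{hyp}
|U-\bar U|+|\omega-\bar\omega|+|\lambda_1-\bar\lambda_1|+|w-\bar w-\phi_\eta|\leq C\eta.
\end{equation}
\end{lem}
\begin{proof}
For $l\geq0$, the $\dot H^{\frac12}$ inner product of $\chi$ and $\chi(2^l\cdot)$ is at most
\[
\big\||\partial_x|\chi\big\|_{L^\infty}\|\chi(2^l\cdot)\|_{L^1}\leq C2^{-l}
\]
in absolute value. By dilation invariance, $\|\phi_\eta\|_{\dot H^{1/2}}^2\leq Cj_\eta^{-1/3}$. Also $\|\phi_\eta\|_{L^2}^2\leq2\eta W_\eta$. Hence $\phi_\eta\to0$ in $H^{\frac12}$.

Since $wv=w\lambda_1-1$, the constraint on $[-2,1]$ has the form
\[
U'=F^\flat(x,U)+\phi_\eta F^\sharp(x,U),\qquad\bar U'=F^\flat(x,\bar U),
\]
with smooth $F^\flat,F^\sharp$ independent of $\eta$. Gr\"onwall's inequality gives $U-\bar U=O(\eta)$. This proves \eqref{hyp} and, with Lemma \ref{glue}, the smooth convergence. The same equation gives $U\to\bar U$ first in $H^1$, and then in $H^{\frac32}$ by the product estimate used above. As $a'=p_1$ and $b'=q_1$, we obtain \eqref{conv}.
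\end{proof}

\section{Shock formation}\label{shock}
In this section $\bar\Phi=\bar\Phi(x)$ denotes the background data. Choose $\ell,\theta\in(0,1)$ such that $|\bar\lambda_i|\leq1-2\theta$ on $[-\ell,\ell]$. We consider smooth data satisfying \eqref{con} and \eqref{hyp}. For a small $t_0>0$, let $T_\eta^*\leq t_0$ be the largest time such that \eqref{sys} has a smooth solution with $-1<\lambda_2<\lambda_1<1$ on
\[
\mathcal D=\{(t,x):\ |x|\leq\ell-t,\ 0\leq t<T_\eta^*\}.
\]
All backward characteristics from a point of $\mathcal D$ stay in $\mathcal D$. Constants are independent of $\eta$ unless they carry the subscript $\eta$.

\subsection{$L^\infty$ estimates}
\begin{prop}\label{apriori}
If $t_0$ and $\eta$ are small, then at each $(t,x)\in\mathcal D$ we have
\begin{equation}\label{Linf}
|U-\bar U(x)|+|\omega-\bar\omega(x)|+|\lambda_1-\bar\lambda_1(x)|\leq C(t+\eta),\qquad\lambda_2\geq\bar\lambda_2(x)-C(t+\eta).
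\end{equation}
Outside $\cR$ we also have $|\lambda_2-\bar\lambda_2(x)|\leq C(t+\eta)$.
\end{prop}
\begin{proof}
As a bootstrap assumption, let $|\lambda_i|\leq1-\theta$, and let $(U,\omega)$ lie in a fixed compact admissible neighborhood of the background values. Then the quantities in \eqref{reg} are bounded. Hence $U$ and $\lambda_2$ change by $O(t)$ along $L_1$, and $\lambda_1$ changes by $O(t)$ along $L_2$. At $t=0$, \eqref{hyp} gives $\lambda_2\geq\bar\lambda_2-C\eta$, and $\lambda_2=\bar\lambda_2+O(\eta)$ for $|x|>\eta$. This proves all the estimates except the one for $\omega$.

By \eqref{chap}, for a large constant $C$ we have
\[
\partial_t(e^{-Ct}w)+\partial_x(e^{-Ct}wv)\leq0.
\]
Integrate over the backward light triangle with vertex $(t,x)$. The fluxes through its two sides are $e^{-Ct'}w(1\pm v)\,dt'$, and $1\pm v\geq\theta$. Thus, along either side,
\[
\int_0^tw\,dt'\leq C\int_{x-t}^{x+t}w(0,x')\,dx'\leq C(t+\eta).
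\]
Since $|K|\leq Cw$, the last equation in \eqref{sys} shows that $\omega_1\pm\omega_0$ changes by $O(t+\eta)$ along the corresponding side. This proves \eqref{Linf}, and improves the bootstrap assumption when $t_0$ and $\eta$ are small.
\end{proof}

In particular, $w$ is bounded outside $\cR$. By \eqref{mass} and $w>1$, we also have
\begin{equation}\label{strip}
\int_{-\eta}^\eta\rho\,dz\leq\int_{-\eta}^\eta\sup_t(w\rho)\,dz\leq C\eta.
\end{equation}
So $\cR$ has width $O(\eta)$.

\subsection{Estimates for the derivatives}
We next show that $w$ controls the regularity of the solution.

\begin{prop}\label{deriv}
On $\mathcal D$ we have $|L_j\lambda_i|\leq C_\eta$ for $i,j=1,2$, and hence $|\partial_x\lambda_i|\leq C_\eta w$. If $T_\eta^*<t_0$, then $w$ is unbounded in $\cR$.
\end{prop}
\begin{proof}
We already know that $L_2\lambda_1$ and $L_1\lambda_2$ are bounded. To avoid differentiating $\omega$, we use the one-form $\vartheta=d(\operatorname{artanh}\lambda_2)+\omega$. By \eqref{fi},
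\[
\psi:=\vartheta(L_1)=\frac{\tilde f_2}{1-\lambda_2^2}
\]
is a smooth function of $(U,\lambda_1,\lambda_2)$ alone. Put $\Psi=\vartheta(L_2)$. We have
\[
[L_1,L_2]=(f_2-f_1)\partial_x=G^0(L_1-L_2),\qquad d\vartheta(L_1,L_2)=-2e^{2\varphi}K/w.
\]
Therefore
\[
L_1\Psi=L_2\psi+G^0(\psi-\Psi)-2e^{2\varphi}K/w.
\]
By Proposition \ref{equiv} and \eqref{reg}, $L_2U=F_0+\lambda_2F_1$ is bounded. Also $L_2\lambda_2=(1-\lambda_2^2)(\Psi-\omega(L_2))$. It follows that $|L_1\Psi|\leq C(1+|\Psi|)$, so $\Psi$ and $L_2\lambda_2$ are bounded in terms of the data. Exchanging the indices gives the bound for $L_1\lambda_1$. The bound for $\partial_x\lambda_i$ follows from $\partial_x=\frac w2(L_1-L_2)$.

Now suppose that $w$ is bounded. Then $\lambda_1-\lambda_2$ has a positive lower bound, and $\partial_x\lambda_i$ and $\partial_xU=F_1$ are bounded. Hence $\partial_x(e^{2\varphi}K)$ is bounded, and so is $\partial_x\omega$ by \eqref{sys}. The solution can then be continued, so $T_\eta^*=t_0$.
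\end{proof}

\subsection{Finite-time blow-up of $w$}
\begin{prop}\label{blow}
Along the $L_1$ characteristic with label $z\in[-\eta,\eta]$,
\begin{equation}\label{ric}
\frac1w=\frac{1+O(t)}{w(0,z)}-\cN t+O(t^2+\eta).
\end{equation}
Consequently, $T_\eta^*=(1+o(1))(\cN W_\eta)^{-1}$.
\end{prop}
\begin{proof}
In this proof, barred quantities are evaluated at $x=0$. Let $(t,x)$ lie on the given characteristic. By \eqref{Linf}, $x=\bar\lambda_1t+O(t^2+\eta)$.

Consider the $L_2$ characteristic through $(t,x)$. Along it, the label of the first family changes at the rate $(\lambda_2-\lambda_1)/\rho=-2/(w\rho)$. By \eqref{strip}, this curve spends a time $O(\eta)$ in $\cR$. For the rest of the time, $\Phi=\bar\Phi+O(t+\eta)$ along it, by Proposition \ref{apriori}. It therefore starts from the point $(\bar\lambda_1-\bar\lambda_2)t+O(t^2+\eta)$. Integrating $L_2\lambda_1=f_1$, we get
\begin{equation}\label{l1}
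\lambda_1=\bar\lambda_1+\big[(\bar\lambda_1-\bar\lambda_2)\bar\lambda_1'+f_1(\bar\Phi)\big]t+O(t^2+\eta).
\end{equation}
On the $L_1$ characteristic, $\lambda_2$ starts from $\bar\lambda_1-2/w(0,z)+O(\eta)$ and changes by $O(t)$. So along this curve
\[
f_2=f_2(\bar U,\bar\omega,\bar\lambda_1,\bar\lambda_1)+O\big(w(0,z)^{-1}+t+\eta\big).
\]
Integrating $L_1\lambda_2=f_2$, we get
\begin{equation}\label{l2}
\lambda_2=\bar\lambda_1-\frac{2+O(t)}{w(0,z)}+f_2(\bar U,\bar\omega,\bar\lambda_1,\bar\lambda_1)\,t+O(t^2+\eta).
\end{equation}
Subtracting \eqref{l2} from \eqref{l1} gives \eqref{ric}.

Both $w(0,0)$ and $\max_zw(0,z)$ equal $W_\eta+O(1)$. Moreover $W_\eta\to\infty$ and $\eta W_\eta\to0$. Fix $\varepsilon\in(0,1)$ and let $\eta$ be small. The right side of \eqref{ric} is negative at $z=0$ and $t=(1+\varepsilon)(\cN W_\eta)^{-1}$, so $T_\eta^*$ is at most this time. For $t\leq(1-\varepsilon)(\cN W_\eta)^{-1}$, it is at least $\varepsilon/(2W_\eta)$ for all $z$. Proposition \ref{deriv} then gives the lower bound for $T_\eta^*$.
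\end{proof}

\section{The ill-posedness and norm inflation}\label{ill}
We show that \eqref{conv}, i) and ii) hold for every compressive background. Together with Lemma \ref{bg}, this proves Theorem \ref{main}.

Let $\bar g$ be the local solution with data $\bar\Phi$. At distance at least $\ell/2$ from $x=0$ and its mirror image, $\Phi_\eta$ converges smoothly to $\bar\Phi$. At distance at least $3\ell/4$, the solution therefore exists for a time independent of $\eta$, and converges smoothly to the background solution. Since $T_\eta^*\to0$, this region, $\mathcal D$ and the mirror image of $\mathcal D$ cover $[0,T_\eta^*)\times\R/12\mathbb Z$. By uniqueness, the three solutions agree on the overlaps. Proposition \ref{equiv} now gives a smooth solution $g_\eta$ of \eqref{L}.

The metric and its first derivatives are smooth functions of $(U,\omega)$. So \eqref{Linf} implies $\|g_\eta-\bar g\|_{C^1}\to0$. The curvature is bounded outside $\cR$ and its mirror image, and the formula for $T_\eta^*$ is given by Proposition \ref{blow}.

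To describe the singularity, set $\Omega(z,t)=w^{-1}(t,x_1(z,t))$ for $|z|\leq\eta$. By Proposition \ref{deriv} and \eqref{mass},
\[
|\partial_t\Omega|\leq C_\eta,\qquad|\partial_z\Omega|\leq C_\eta w\rho\leq C_\eta.
\]
Hence $\Omega$ has a Lipschitz extension to $t=T_\eta^*$. Since $w$ is unbounded, this extension vanishes at some point $(z_*,T_\eta^*)$, and
\[
0<\Omega(z,t)\leq C_\eta\big(|z-z_*|+T_\eta^*-t\big).
\]
The characteristic with label $z_*$ is timelike, because $|\lambda_1|\leq1-\theta$. Along it, $w\to\infty$, and $\rho\to0$ by \eqref{mass}. Lemma \ref{curv} gives $|\mathrm{Rm}|^2\geq cw^2-C$ on $\mathcal D$, with $c>0$. This completes the proof of i).

Finally, $w\rho$ has a positive lower bound by \eqref{mass}. Therefore, as $t\to T_\eta^*$,
\[
\int_{\{x:(t,x)\in\cR\}}w^2\,dx=\int_{-\eta}^\eta\frac{w\rho}\Omega\,dz\geq c_\eta\int_{-\eta}^\eta\frac{dz}{|z-z_*|+T_\eta^*-t}\to+\infty.
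\]
The volume element is bounded above and below, so ii) follows. \qed

\section{Shocks in the hyperbolic regime of Gauss--Bonnet gravity}\label{gb}
In this section we consider the EGB system with $\alpha>0$ and $n:=m-2=D-5\geq4$. The main step is to find values of $(X,Y)$ for which hyperbolicity survives as $w\to\infty$.

\begin{prop}\label{hypprop}
There are a nonempty open set $\mathcal O$ of admissible points, on which $Y<0$ and $P/Q>0$, and a constant $C_*$, with the following property. Suppose that at a point of a symmetric solution, $(X,Y)\in\mathcal O$, the tensor $A$ is diagonal in an orthonormal frame, and its eigenvalue on the spacelike vector is at least $C_*$. Then \eqref{L} is hyperbolic there with respect to every timelike covector of the base.
\end{prop}

The proof occupies the next three subsections. In them, we label the timelike and spacelike eigenvectors of $A$ by $0$ and $1$, and the direction $y$ by $2$. The letters $i,j,l$ denote a permutation of $0,1,2$. The curvature operator is diagonal in this frame, so $E^\mu_\mu=(h_1+\alpha h_2)(\{\mu\}^c)$. Complements are taken among all $D$ directions.

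\subsection{The field equations at a point}
Replace each sectional curvature $R$ by $\tilde R=\alpha R+\binom m2^{-1}$, and define $\tilde h_k$ accordingly. The field equations become
\[
\tilde h_2(\{\mu\}^c)=\Lambda:=3\tbinom{m+2}4\tbinom m2^{-2}\qquad\text{for all }\mu.
\]
We assume $\tilde X=\alpha X+\binom m2^{-1}>0$ and write
\[
\tilde R_{is}=\tilde Xr_i,\qquad\tilde R_{jl}=\tilde Xk_i,\qquad u_i=2r_i+n,\qquad J=\frac{2\Lambda}{\binom m2\tilde X^2}-\frac{n(n+1)}2.
\]
Then $(J,u_2)$ are coordinates on $\{(X,Y):\tilde X>0\}$, with range $J>-\frac{n(n+1)}2$. Counting pairs for $\mu=i$ and for $\mu=s$, we find
\begin{align*}
\Lambda\tilde X^{-2}&=\tbinom m2\Big[k_i+2r_jr_l+n(r_j+r_l)+\tfrac14n(n-1)\Big],\\
\Lambda\tilde X^{-2}&=(m-1)\sum_i\Big[k_i\big(r_i+\tfrac n2\big)+n\,r_jr_l+\tbinom n2r_i\Big]+3\tbinom{m-1}4 .
\end{align*}
Let $s_1,s_2,s_3$ be the elementary symmetric functions of $u_0,u_1,u_2$. These equations simplify to
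\begin{equation}\label{alg}
2k_i=J+n(n+1)-u_ju_l,\qquad3s_3-ns_2-J(s_1-m)=0.
\end{equation}
The second one is \eqref{MA} in the new variables. For $u_2>n/3$ it reads
\begin{equation}\label{hyperbola}
(u_0-u_*)(u_1-u_*)=u_*^2+\frac{J(u_2-m)}{3u_2-n},\qquad u_*:=\frac{nu_2+J}{3u_2-n}.
\end{equation}

We choose $u_*$ and $u_2$ slightly larger than $n/3$. Then
\[
J=3u_*u_2-n(u_*+u_2)
\]
is close to $-n^2/3$, so it lies in the allowed range. The right side of \eqref{hyperbola} is positive, and $Q=\binom m2\tilde X>0$. So this point is admissible. Moreover $P/Q=u_2>0$, and $Y<0$ because $u_2<n$. We let $\mathcal O$ be a small neighborhood of this point. As $u_1\to+\infty$, the number $u_0$ decreases to $u_*$, uniformly on $\mathcal O$.

Define
\begin{equation}\label{theta}
\theta_i=\frac{J+n(u_j+u_l)}{u_ju_l}-1,\qquad\theta_3=\frac n{s_3}\big[3J+m(m-1)+(n-1)s_1-s_2\big].
\end{equation}
As $u_1\to+\infty$,
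\begin{equation}\label{lim}
\theta_0\to\frac n{u_2}-1,\quad\theta_1\to2,\quad\theta_2\to\frac n{u_*}-1,\quad\theta_3\to\frac{n(n-1-u_*-u_2)}{u_*u_2}.
\end{equation}
In addition, $2-\theta_1=(3u_2-n)(u_0-u_*)/(u_0u_2)>0$. By choosing $\mathcal O$ and then $C_*$, we can therefore arrange that
\begin{equation}\label{window}
2-10^{-2}<\theta_i<2\quad(i=0,1,2),\qquad\Big|\theta_3-\Big(3-\frac9n\Big)\Big|<10^{-2},
\end{equation}
with $2-\theta_0$ bounded away from zero. Since $n\geq4$, we have $\theta_3>0$. This is where we use $D\geq9$.

\subsection{The principal symbol}
The principal symbol of \eqref{L} is symmetric, so we may work with its quadratic form on symmetric tensors $h$. Inside the Kronecker symbol, the principal part of the variation of $R_{\mu\nu}{}^{\rho\sigma}$ can be replaced by $2\xi_\mu\xi^\rho h_\nu^\sigma$. Since the curvature operator is diagonal, the quadratic form is
\[
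\mathcal Q_\xi(h)=\sum_{|I|=3}P_I\,\langle\adj(h_I)\xi_I,\xi_I\rangle,\qquad P_I=1+\alpha h_1(I^c)=\tilde h_1(I^c).
\]
Here $h_I$ and $\xi_I$ are the restrictions to the directions in $I$, and $\adj$ denotes the adjugate. From \eqref{alg} and \eqref{theta} we obtain
\[
\frac{2P_I}{\tilde X}=\begin{cases}
m(m-1),&I=\{0,1,2\},\\
(m-1)u_i,&I=\{j,l,s\},\\
u_ju_l\theta_i,&I=\{i,s,s'\},\\
s_3\theta_3/n,&I=\{s,s',s''\}.
\end{cases}
\]

We remove the large parameter $u_1$ by a rescaling. Multiply the components of $\xi$ and $h$ by $(m/u_i)^{1/2}$ for each occurrence of an index $i\in\{0,1,2\}$. This preserves the gauge tensors. After division by a common positive factor, the four weights become $1$, $1$, $\pi_i$ and $\pi_3$, where
\[
\pi_i=\frac m{m-1}\theta_i,\qquad\pi_3=\frac{m^2}{(m-1)n}\theta_3.
\]

In Proposition \ref{hypprop}, only the base components of the covector are complex. After a rotation, its $\Sigma$ component points along one frame vector, which we label by $3$. For $0\leq\mu\leq3$, let $\zeta_\mu=\xi_\mu\xi^\mu$ (no sum) in the rescaled variables. Put
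\[
\cP_0=\sum_{\mu=0}^3\zeta_\mu,\qquad\cP_T=\sum_{\mu=0}^3\pi_\mu\zeta_\mu,\qquad M^\mu{}_\nu=\delta^\mu_\nu\sum_{\rho=0}^3\Pi_{\mu\rho}\zeta_\rho-\Pi_{\mu\nu}\xi^\mu\xi_\nu,
\]
where $\Pi$ is symmetric, with $\Pi_{\mu\mu}=0$, $\Pi_{jl}=1$ and $\Pi_{i3}=\pi_i$. The tensor $M$ is symmetric, and $M\xi=0$.

Split $h$ into its $4\times4$ block $H$, the $m-1$ mixed four-vectors $V_r$, and the remaining block $f\,\mathrm{Id}+\Xi$ with $\tr\Xi=0$. Then
\begin{equation}\label{split}
\begin{split}
\mathcal Q_\xi(h)={}&\mathcal Q^0_\xi(H)+(m-1)f\tr(MH)+\tbinom{m-1}2\cP_Tf^2\\
&-\sum_r\langle MV_r,V_r\rangle-\tfrac12\cP_T\tr\Xi^2,
\end{split}
\end{equation}
where $\mathcal Q_\xi^0$ is the quadratic form of the four-dimensional Einstein equations. The three types of modes decouple.

\emph{Tensor modes.} The form in $\Xi$ is nondegenerate if $\cP_T\neq0$.

\emph{Vector modes.} Let $M'$ be the spatial block of $M$ at $\xi_0=0$. It is singular, so the identity
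\begin{equation}\label{PV}
\zeta_0\cP_V=\det\big(\zeta_0\diag(1,1,\pi_0)+M'\big)
\end{equation}
defines a polynomial $\cP_V$. Since $M\xi=0$, the adjugate of $M$ is a multiple of $\xi\otimes\xi$. Comparing the $00$ entries gives $\adj M=\cP_V\,\xi\otimes\xi$. If $\cP_V\neq0$, the kernel of $M$ is thus spanned by $\xi$, which is a gauge mode.

\emph{Scalar modes.} If $\cP_0\neq0$, we can fix the gauge by $H\xi=0$. Then
\[
\mathcal Q^0_\xi(H)=\tfrac12\cP_0\big[(\tr H)^2-\tr H^2\big],
\]
which is nondegenerate on symmetric tensors of the three-dimensional space $\xi^\perp$. The first line of \eqref{split} is stationary in $H$ at
\[
H=(m-1)f\,\cP_0^{-1}\big(M-\tfrac12(\tr M)\,\mathrm{Id}_{\xi^\perp}\big).
\]
Its value there is $-\frac14(m-1)^2f^2\cP_S/\cP_0$, where
\begin{equation}\label{PS}
\cP_S=(\tr M)^2-2\tr M^2-\frac{2n}{m-1}\cP_0\cP_T.
\end{equation}

We conclude that $\xi$ is noncharacteristic whenever $\cP:=\cP_0\cP_T\cP_V\cP_S$ does not vanish. A splitting into a quadric and a quartic, like that of the scalar modes here, was found for scalar-tensor theories by Reall \cite{reall}.

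\subsection{Reality of the roots}
Fix a nonzero real vector $(\xi_1,\xi_2,\xi_3)$. We claim that all roots $\xi_0$ of $\cP$ are real. Since $\zeta_0=-\xi_0^2$, we must show that all roots $\zeta_0$ are real and nonpositive. This is clear for $\cP_0$ and $\cP_T$. For $\cP_V$ it follows from \eqref{PV}, because $M'$ is positive semidefinite.

For $\cP_S$, let $\zeta=\sum\zeta_i$ and $\varpi=\sum\pi_i\zeta_i$, with sums over $i=0,1,2$. Then
\begin{align*}
\tr M&=2\zeta+\varpi+\zeta_3\textstyle\sum\pi_i,\\
\tr M^2&=2\zeta^2+\varpi^2+2\zeta_3\big(\zeta\textstyle\sum\pi_i-\varpi+\sum\pi_i^2\zeta_i\big)+\zeta_3^2\sum\pi_i^2.
\end{align*}
With $\Theta=\sum\theta_i$, formula \eqref{PS} becomes
\begin{equation}\label{PS2}
\begin{split}
\frac{(m-1)^2}{m^2}\cP_S={}&\Big(\sum\theta_i\zeta_i\Big)\Big(\sum(2-\theta_i)\zeta_i\Big)+2\zeta_3\sum\big[\theta_i(1+\Theta-2\theta_i)-\theta_3\big]\zeta_i\\
&+\Big(\Theta^2-2\sum\theta_i^2-2\theta_3\Big)\zeta_3^2 .
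\end{split}
\end{equation}
By \eqref{window}, all coefficients here are positive. Indeed, the square brackets are close to $6-\theta_3$, and the last coefficient is close to $12-2\theta_3$. So $\cP_S$ is a quadratic polynomial in $\zeta_0$ with positive coefficients, and it suffices to find a real point where it is nonpositive.

Take $\xi$ real with $\cP_0=0$. Since $M$ is symmetric and $M\xi=0$, it induces a symmetric endomorphism of the Euclidean plane $\xi^\perp/\R\xi$. Call its eigenvalues $\mu_1$ and $\mu_2$. The other two eigenvalues of $M$ vanish. Hence $\cP_S=-(\mu_1-\mu_2)^2\leq0$ by \eqref{PS}, and the claim follows.

Thus $\cP$ is a hyperbolic polynomial with respect to $(1,0,0,0)$. By G\aa rding's theorem \cite{garding}, it is hyperbolic with respect to every covector in the component of $\{\cP\neq0\}$ that contains this one. Let $\nu=(\nu_0,\nu_1,0,0)$, with $|\nu_1|<|\nu_0|$ before the rescaling. By \eqref{PV} and \eqref{PS2}, $\cP(\nu)$ is a positive multiple of a product of factors
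\[
\zeta_0+\zeta_1,\qquad\theta_0\zeta_0+\theta_1\zeta_1,\qquad(2-\theta_0)\zeta_0+(2-\theta_1)\zeta_1,
\]
where $\zeta_0=-m\nu_0^2/u_0$ and $\zeta_1=m\nu_1^2/u_1$. If $C_*$ is large, all three factors are negative for every such $\nu$. So $\nu$ or $-\nu$ lies in that component. This proves Proposition \ref{hypprop}. \qed

\subsection{Proof of Theorem \ref{egb}}
Fix $(X,Y)\in\mathcal O$ with $Z\neq0$. This is possible because $Z$ is a nonzero polynomial. Take $\sigma>0$, and for a large number $\mathring w$ put
\[
A_{11}=\sigma\mathring w-\beta>0,\qquad B_{11}=-Q^{-1}(PA_{11}+Z)<0.
\]
Since $Y<0$, we may define
\[
p_0=-\Big(\frac{YA_{11}}{B_{11}}\Big)^{1/2},\qquad q_0=\frac Y{p_0},\qquad\omega_1=\frac{A_{11}}{p_0},\qquad\kappa=X-p_0^2.
\]
Let $\Sigma$ be any closed $m$-manifold of constant curvature $\kappa$. We have $\omega_1q_0=B_{11}$, and so $(Pp_0+Qq_0)\omega_1=-Z\neq0$. Hence \eqref{wv}--\eqref{mom} hold, and we have a homogeneous state with $\lambda_1=-\lambda_2=c:=1/\mathring w$.

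We check that this state is itself a compressive background. As $c\to0$, the numbers $p_0$ and $q_0$ tend to nonzero limits, so the coefficients of $\tilde f_1$ and $\tilde f_2$ stay bounded. These two functions agree at $\lambda_1=\lambda_2=0$. By \eqref{fi} and \eqref{N},
\[
\cN=-(1-c^2)\,c\,\omega_1+O(c)=\frac\sigma{|p_0|}+O(c)>0.
\]
Sections \ref{data}--\ref{ill} now provide $\bar g$ and $g_\eta$ with \eqref{conv}, i) and ii). By uniqueness, $\bar g$ is independent of $x$.

For small $\eta$, Proposition \ref{apriori} and the convergence away from the pulses show that
\[
(X,Y)\in\mathcal O,\qquad|\lambda_i|\leq2c,\qquad w\geq\tfrac12\mathring w
\]
on all of $[0,T_\eta^*)\times\cM$. By Lemma \ref{curv}, $A$ is diagonal in an orthonormal frame, and its eigenvalue on the spacelike vector is at least $\frac15\sigma\mathring w-\beta$. This exceeds $C_*$ if $\mathring w$ was chosen large enough. Proposition \ref{hypprop} then applies at every point, with the covector $dt$. \qed

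\begin{remark}\label{loss}
For $D\geq6$, the EGB shocks in Theorem \ref{main} that start near the flat data behave differently. The flat state has $u_2=m$, $J=3m$ and $u_*=m/2$. By \eqref{lim}, near the shock $\theta_0$ is close to $-2/m$, while $\theta_1$ is close to $2$. So $\cP_T$ is definite on the base, and the tensor modes have complex characteristics. This is why Theorem \ref{egb} uses a background whose curvature is not small.
\end{remark}

\appendix
\section{Propagation of the constraints}\label{app}
We prove the converse in Proposition \ref{equiv}.

{\bf Step 1.} For any metric of the form \eqref{metric}, the base part of $\nabla_\mu E^\mu_\nu=0$ is
\[
\dv E_{\rm base}+E_{\rm base}(mp+q)=mE^s_s\,p+E^y_y\,q.
\]
By \eqref{Ebase} and \eqref{codazzi}, this says that
\begin{equation}\label{bianchi}
\begin{split}
&P(K-\hat A)p+Q(K-\hat B)q+\hat A\,dP+\hat B\,dQ+dZ\\
&\qquad=mE^s_s\,p+E^y_y\,q-E_{\rm base}(mp+q),
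\end{split}
\end{equation}
where $dP,dQ,dZ$ are expressed by \eqref{dXY}. Any values of $(a,p,q,A,B,K)$ with $A,B$ symmetric are attained at a point by some such metric. Hence \eqref{bianchi} is an algebraic identity in these variables. Its right side vanishes when $A,B,K$ are given by \eqref{param} and \eqref{BK}.

{\bf Step 2.} Let $\Phi$ solve \eqref{sys}, and put $\mathcal E=\partial_xU-F_1$. Then $\partial_tU=F_0-\lambda_1\mathcal E$, and so
\[
\partial_t\mathcal E+\partial_x(\lambda_1\mathcal E)=\partial_x[F_0(\Phi)]-\partial_t[F_1(\Phi)]=(\partial_UF_0+\lambda_1\partial_UF_1)\mathcal E+\mathcal Z.
\]
Here $\mathcal Z$ is obtained from the middle expression by replacing $\partial_tU$ and $\partial_xU$ with $F_0$ and $F_1$. Thus $\mathcal Z=0$ is the integrability condition for \eqref{pfaff}, computed with this replacement. We check it componentwise, making the same replacement throughout.

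For $\varphi$, the condition is $\partial_t\omega_0=\partial_x\omega_1$. This follows from the last line of \eqref{sys}, which also gives $d\omega=e^{2\varphi}K\,dt\wedge dx$. For $a$ and $b$, the condition is the symmetry of $A$ and $B$. For $p$ and $q$, it is the Ricci identity, that is, \eqref{codazzi}. The first equation in \eqref{codazzi} is equivalent to \eqref{chap}, and hence to the first line of \eqref{sys}. For the second, take the divergence of $P\hat A+Q\hat B+Z\gamma=0$ and subtract \eqref{bianchi}. We get
\[
P\big[\dv\hat A-(K-\hat A)p\big]+Q\big[\dv\hat B-(K-\hat B)q\big]=0.
\]
Since $Q\neq0$, the second equation holds as well. Therefore $\mathcal Z=0$.

So $\mathcal E$ solves a linear homogeneous ODE along $L_1$, with zero initial value. It vanishes, and \eqref{pfaff} follows. The functions $A,B,K$ are then the curvature quantities of the metric \eqref{metric}. By \eqref{param} and \eqref{BK}, they make \eqref{Ebase} and \eqref{Efib} vanish. \qed

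\begin{thebibliography}{99}
\bibitem{acy} X. An, H. Chen and S. Yin, \emph{The Cauchy problems for the 2D compressible Euler equations and ideal MHD system are ill-posed in $H^{7/4}(\R^2)$}, arXiv:2206.14003.
\bibitem{bll} L. Bernard, L. Lehner and R. Luna, \emph{Challenges to global solutions in Horndeski's theory}, Phys. Rev. D 100 (2019), 024011.
\bibitem{brenier} Y. Brenier, \emph{Solutions with concentration to the Riemann problem for the one-dimensional Chaplygin gas equations}, J. Math. Fluid Mech. 7 (2005), S326--S331.
\bibitem{cb} Y. Choquet-Bruhat, \emph{The Cauchy problem for stringy gravity}, J. Math. Phys. 29 (1988), 1891--1895.
\bibitem{chr} D. Christodoulou, \emph{The Formation of Shocks in 3-Dimensional Fluids}, European Mathematical Society, 2007.
\bibitem{el} B. Ettinger and H. Lindblad, \emph{A sharp counterexample to local existence of low regularity solutions to Einstein equations in wave coordinates}, Ann. of Math. 185 (2017), 311--330.
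\bibitem{garding} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959), 957--965.
\bibitem{john} F. John, \emph{Formation of singularities in one-dimensional nonlinear wave propagation}, Comm. Pure Appl. Math. 27 (1974), 377--405.
\bibitem{kw} T. Kitaura and J. T. Wheeler, \emph{New singularity in anisotropic, time-dependent, maximally Gauss--Bonnet extended gravity}, Phys. Rev. D 48 (1993), 667--672.
\bibitem{krs} S. Klainerman, I. Rodnianski and J. Szeftel, \emph{The bounded $L^2$ curvature conjecture}, Invent. Math. 202 (2015), 91--216.
\bibitem{kr} \'A. D. Kov\'acs and H. S. Reall, \emph{Well-posed formulation of Lovelock and Horndeski theories}, Phys. Rev. D 101 (2020), 124003.
\bibitem{lind} H. Lindblad, \emph{Counterexamples to local existence for quasilinear wave equations}, Math. Res. Lett. 5 (1998), 605--622.
\bibitem{lovelock} D. Lovelock, \emph{The Einstein tensor and its generalizations}, J. Math. Phys. 12 (1971), 498--501.
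\bibitem{majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.
\bibitem{mn} O. I. Mokhov and Y. Nutku, \emph{Bianchi transformation between the real hyperbolic Monge--Amp\`ere equation and the Born--Infeld equation}, Lett. Math. Phys. 32 (1994), 121--123.
\bibitem{ns} W. Neves and D. Serre, \emph{Ill-posedness of the Cauchy problem for totally degenerate system of conservation laws}, Electron. J. Differential Equations (2005), No. 124.
\bibitem{pr} G. Papallo and H. S. Reall, \emph{On the local well-posedness of Lovelock and Horndeski theories}, Phys. Rev. D 96 (2017), 044019.
\bibitem{reall} H. S. Reall, \emph{Causality in gravitational theories with second order equations of motion}, Phys. Rev. D 103 (2021), 084027.
\bibitem{rtw1} H. S. Reall, N. Tanahashi and B. Way, \emph{Causality and hyperbolicity of Lovelock theories}, Class. Quantum Grav. 31 (2014), 205005.
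\bibitem{rtw2} H. S. Reall, N. Tanahashi and B. Way, \emph{Shock formation in Lovelock theories}, Phys. Rev. D 91 (2015), 044013; arXiv:1409.3874.
\bibitem{rp} J. L. Ripley and F. Pretorius, \emph{Hyperbolicity in spherical gravitational collapse in a Horndeski theory}, Phys. Rev. D 99 (2019), 084014.
\bibitem{to} N. Tanahashi and S. Ohashi, \emph{Wave propagation and shock formation in the most general scalar-tensor theories}, Class. Quantum Grav. 34 (2017), 215003.
\end{thebibliography}

\end{document}
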